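\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\pd}{\partial}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Vbar}{\overline V}
\newcommand{\tchi}{\widetilde\chi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Orbifold Euler Characteristics of $\Mbar_{g,n}$: A Short Proof]
{A Short Computation of the Orbifold Euler Characteristics of $\Mbar_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
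We give a short proof of the recursion relations and closed formulas by which
Wang and Zhou computed the orbifold Euler characteristics of $\Mbar_{g,n}$,
refined by the number of nodes. The recursions come from applying the heat
operator to a first-order equation satisfied by the Harer--Zagier numbers.
A shift of variable then solves the linear recursion and gives one closed formula
for all genera. The relation to the KP hierarchy and the open-closed duality
follow from the same operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Earlier computations of $\chi(\Mbar_{g,n})$}

The orbifold Euler characteristic of the moduli space $\Mbar_{g,n}$ of stable
curves is a finite sum of known numbers, but the sum soon has too many terms to
be evaluated directly. Call $(g,n)$ stable if $g,n\ge0$ and $2g-2+n>0$. For such
pairs Harer and Zagier \cite{hz} proved
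\begin{equation}\label{eq-hz}
\chi(\cM_{g,n})=(-1)^n\frac{(2g-1)B_{2g}}{(2g)!}(2g+n-3)!,
\end{equation}
and the stratification by dual graphs gives (Bini--Harer \cite[\S3]{bh})
\begin{equation}\label{eq-bh}
\frac{\chi(\Mbar_{g,n})}{n!}=\sum_{\Gamma\in\cG^c_{g,n}}
\frac1{|\Aut\Gamma|}\prod_{v}\chi(\cM_{g_v,\val_v}).
\end{equation}
Here $\cG^c_{g,n}$ is the set of connected stable graphs of genus $g$ with $n$
unlabelled external edges, and $v$ runs over the vertices. Manin \cite{ma} found
a functional equation in genus zero. Bini and Harer wrote the sum in all genera
as a Gaussian integral, and Do and Norbury \cite{dn} found a recursion in $n$.

Wang and Zhou \cite{wz} solved the problem after refining \eqref{eq-bh} by a
weight $\kappa$ for each node. Their solution has two parts. The first is a pair
of recursions, one linear and one quadratic, deduced from identities for
edge-adding and edge-cutting operators on stable graphs \cite{wz1}. The second is
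a list of closed formulas solving the linear recursion, with separate cases for
$g=0$, $g=1$ and $g\ge2$. These are verified by substitution, and checking their
initial values takes a series of identities for Stirling numbers and binomial
coefficients. Several cases are left to the reader.

Apart from \cite{wz}, the closest work is that of Artamkin \cite{a1,a2}. He showed
that sums over modular graphs satisfy the Burgers equation, which is the quadratic
recursion in another form, and applied this to $\chi(\Mbar_{g,n})$. He expresses
the series of genus $g$ through the implicitly defined series of genus zero.
Recently Cotti used the Lambert function to study genus zero \cite{c1} and the
ordinary Euler characteristics in higher genus \cite{c2}. We know of no proof of
the closed formulas of \cite{wz} other than the original one.

\subsection{The heat operator and a shift of variable}

Our proof has two steps. By Wick's formula, summing over stable graphs amounts to
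applying $\exp(\frac\kappa2\pd_x^2)$ to the exponential of the Harer--Zagier
series. That series satisfies a first-order equation, and one commutator turns
this equation into the linear recursion. In fixed genus the linear recursion is
governed by the vector field
\begin{equation}\label{eq-L}
\cL=(1+x-\kappa x)\pd_x-\kappa^2\pd_\kappa .
\end{equation}
The second step is the observation that
\begin{equation}\label{eq-shift}
\cL u=(1-\kappa)u\qquad\text{for}\qquad u=1+x+\kappa .
\end{equation}
In the variable $\log u$ the recursion has constant coefficients and is solved by
a product. The closed formulas are the Taylor expansion of this solution about
$u=1+x$.

Wick's formula in this operator form, and its inversion, are well known; see
Getzler--Kapranov \cite{gk}. Commuting an operator past a Gaussian is also a
standard device. Our contribution is to derive the linear recursion in this way
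and to solve it by \eqref{eq-shift}. The only results on moduli spaces that we
quote are \eqref{eq-hz} and \eqref{eq-bh}, which are also the inputs of \cite{wz}.

\subsection{Statements of the results}

\subsubsection{Recursion relations}
For stable $(g,n)$ the refined orbifold Euler characteristic of \cite{wz} is
\[
\chi_{g,n}(t,\kappa)=t^{2-2g-n}\,\tchi_{g,n}(\kappa),\qquad
\tchi_{g,n}(\kappa)=\sum_{\Gamma\in\cG^c_{g,n}}
\frac{\kappa^{|E(\Gamma)|}}{|\Aut\Gamma|}\prod_v\chi(\cM_{g_v,\val_v}),
\]
where $E(\Gamma)$ is the set of internal edges. Thus
$\chi(\Mbar_{g,n})=n!\,\tchi_{g,n}(1)$. Put
\[
D\chi_{g,n}=\big(\pd_t+\kappa^2t^{-1}\pd_\kappa+n\kappa t^{-1}\big)\chi_{g,n}.
\]
In $DD\chi_{g,n}$ the outer $D$ is taken with $n+1$ in place of $n$. If $(g,n)$ is
not stable we set $\chi_{g,n}=0$ and, as in \cite{wz}, let the symbols
$D\chi_{g,n}$ and $DD\chi_{g,n}$ stand for $(n+1)\chi_{g,n+1}$ and
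$(n+1)(n+2)\chi_{g,n+2}$.

\begin{Theorem}[Wang--Zhou]\label{thm-rec}
For every stable $(g,n)$,
\begin{align}
D\chi_{g,n}&=(n+1)\chi_{g,n+1},\label{eq-lin}\\
\pd_\kappa\chi_{g,n}&=\frac12\Big(DD\chi_{g-1,n}
+\sum_{\substack{g_1+g_2=g\\ n_1+n_2=n}}D\chi_{g_1,n_1}\,D\chi_{g_2,n_2}\Big).
\label{eq-quad}
\end{align}
These relations determine all $\chi_{g,n}$ from $\tchi_{0,3}=\frac16$,
$\tchi_{1,1}=\frac\kappa2-\frac1{12}$ and
$\tchi_{g,0}(0)=\frac{B_{2g}}{2g(2g-2)}$, $g\ge2$.
\end{Theorem}

\subsubsection{Explicit formulas}
Define $F_g$ and $A_{g,k}$ by
\[
F_g(x,\kappa)=\sum_{n\ge0}\tchi_{g,n}(\kappa)x^n=\sum_{k\ge0}A_{g,k}(x)\kappa^k .
\]
A curve in $\Mbar_{g,n}$ has at most $3g-3+n$ nodes, so
\[
\chi(\Mbar_{g,n})=n!\,[x^n]\sum_{k=0}^{3g-3+n}A_{g,k}(x).
\]
Write $[b,c]$ for the list $b,b+1,\dots,c$, which is empty if $c=b-1$. Let $e_r$
be the $r$-th elementary symmetric polynomial, with $e_0=1$ and $e_r=0$ for $r<0$.
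Two lists in its argument are concatenated. Given an integer $a$ and series
$\alpha=\sum\alpha_i\kappa^i$, $\beta=\sum\beta_i\kappa^i$, put
$s=\log(1+x)-1$ and
\begin{equation}\label{eq-S}
\begin{split}
S_k(x)&=\sum_{m=0}^k\sum_{l\ge0}E_{k,m,l}\,\frac{(1+x)^{a-m}}{m!}\,\frac{s^l}{l!},\\
E_{k,m,l}&=\sum_{i=0}^{k-m}(\alpha_ie_{l+m}+\beta_ie_{l+m-1})
\big([a-m+1,a],\,[a+i,a+k-m-1]\big).
\end{split}
\end{equation}
All these sums are finite.

\begin{Theorem}\label{thm-closed}
For all $g,k\ge0$,
\[
A_{g,k}(x)=S_k(x)+\delta_{g,0}\,[\kappa^k]\big(x+\tfrac34+\tfrac\kappa2\big),
\]
where $a=2-2g$ and
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 &\alpha&\beta\\ \hline
g=0&-\frac14(1-\kappa)&\frac12\\
g=1&-(1-\kappa)\big(\frac1{12}+\frac12\log(1-\kappa)\big)&\frac\kappa2-\frac1{12}\\
g\ge2&(1-\kappa)\,\tchi_{g,0}\big(\frac\kappa{1-\kappa}\big)&0
\end{array}
\]
\end{Theorem}

The closed formulas of \cite[\S5]{wz} are read off in \S\ref{sec-compare}.
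Theorems \ref{thm-rec} and \ref{thm-closed} together are the main result of
\cite{wz}, the computation of $\chi(\Mbar_{g,n})$ with its refinement.

\subsection{Plan of the paper}
Wick's formula is proved in \S\ref{sec-pre}, Theorem \ref{thm-rec} in
\S\ref{sec-rec}, and Theorem \ref{thm-closed} in \S\ref{sec-closed}. In
\S\ref{sec-kp} we deduce the results of \cite{wz} on the KP hierarchy and the
open-closed duality.

\section{Preliminaries on Sums over Stable Graphs}\label{sec-pre}

This section fixes conventions and gives the usual proof of Wick's formula.

Each vertex $v$ of a stable graph has a genus $g_v$ and carries $\val_v$
half-edges, with $(g_v,\val_v)$ stable. Some half-edges are paired into internal
edges, and the others are the external edges. Automorphisms act on half-edges and
may permute the external ones. A connected graph $\Gamma$ has genus
$h^1(\Gamma)+\sum_vg_v$. Euler's formula therefore gives
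$\sum_v(2-2g_v-\val_v)=2-2g-n$ for $\Gamma\in\cG^c_{g,n}$.

Given numbers $w_{g,n}$ indexed by the stable pairs, put
\begin{align*}
W&=\sum_{g,n}w_{g,n}\,t^{2-2g-n}\frac{x^n}{n!},\\
\cF^w&=\sum_{g,n}t^{2-2g-n}x^n\sum_{\Gamma\in\cG^c_{g,n}}
\frac{\kappa^{|E(\Gamma)|}}{|\Aut\Gamma|}\prod_vw_{g_v,\val_v}.
\end{align*}
Both lie in $t^{-1}\mathbb C[x,\kappa][[t^{-1}]]$, so their exponentials are
defined. The heat operator $H_\kappa=\exp(\frac\kappa2\pd_x^2)$ acts on
$\mathbb C[x,\kappa][[t^{-1}]]$ coefficient by coefficient.

\begin{Lemma}[Wick's formula]\label{lem-wick}
We have $e^{\cF^w}=H_\kappa e^W$.
\end{Lemma}

\begin{proof}
Vertices of valence zero contribute the same factor $\exp(W|_{x=0})$ to both
sides, so we discard them. Give weight $w_{g_v,\val_v}t^{2-2g_v-\val_v}$ to a
vertex, $\kappa$ to an internal edge and $x$ to an external edge.

A stable graph, connected or not, on the set of half-edges $\{1,\dots,N\}$
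consists of two independent data. The first is a partition of this set into
vertices, each with a genus. By the exponential formula its total weight is the
coefficient of $x^N/N!$ in $e^W$. The second is a set of disjoint pairs, and its
total weight is
\[
\sum_k\frac{N!}{2^kk!\,(N-2k)!}\,\kappa^kx^{N-2k}=H_\kappa x^N .
\]
So $H_\kappa e^W$ is the sum of the weights of all such graphs, each divided by
$N!$. By the exponential formula again, its logarithm is the same sum over
connected graphs. This is $\cF^w$, because a graph $\Gamma$ with $N$ half-edges
occurs $N!/|\Aut\Gamma|$ times.
\end{proof}

\section{Recursion Relations for $\chi_{g,n}(t,\kappa)$}\label{sec-rec}

We now take $w_{g,n}=\chi(\cM_{g,n})$ and write $V$ and $\cF$ for $W$ and $\cF^w$.
Then
\[
\cF=\sum_{g,n}\chi_{g,n}(t,\kappa)\,x^n,\qquad Z:=e^{\cF}=H_\kappa e^V,
\qquad \pd_\kappa Z=\tfrac12\pd_x^2Z .
\]

\begin{proof}[Proof of Theorem \ref{thm-rec}]
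By \eqref{eq-hz}, $\chi(\cM_{g,n+1})=(2-2g-n)\chi(\cM_{g,n})$ for stable $(g,n)$.
Hence all terms of $(\pd_x-\pd_t)V$ cancel except those coming from
$\chi(\cM_{0,3})=1$ and $\chi(\cM_{1,1})=-\frac1{12}$, and
\[
t(\pd_x-\pd_t)\,e^V=\big(\tfrac12x^2-\tfrac1{12}\big)e^V .
\]
Apply $H_\kappa$. It commutes with $t(\pd_x-\pd_t)$ and satisfies
$H_\kappa\, x=(x+\kappa\pd_x)H_\kappa$, so
\[
t(\pd_x-\pd_t)Z=\big(\tfrac12(x+\kappa\pd_x)^2-\tfrac1{12}\big)Z
=\big(\tfrac12x^2+\tfrac\kappa2-\tfrac1{12}
+\kappa x\pd_x+\kappa^2\pd_\kappa\big)Z .
\]
Dividing this equation and the heat equation by $Z$, we get
\begin{align}
\pd_x\cF&=\big(\pd_t+\kappa^2t^{-1}\pd_\kappa+\kappa t^{-1}x\pd_x\big)\cF
+t^{-1}\big(\tfrac12x^2+\tfrac\kappa2-\tfrac1{12}\big),\label{eq-Flin}\\
\pd_\kappa\cF&=\tfrac12\big(\pd_x^2\cF+(\pd_x\cF)^2\big).\label{eq-Fquad}
\end{align}
The coefficient of $x^nt^{1-2g-n}$ in \eqref{eq-Flin} gives \eqref{eq-lin} when
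$(g,n)$ is stable. For $(g,n)=(0,2)$ and $(1,0)$ it gives the stated values of
$\tchi_{0,3}$ and $\tchi_{1,1}$. By \eqref{eq-lin} and our conventions,
$\pd_x\cF=\sum (D\chi_{g,n})x^n$ and $\pd_x^2\cF=\sum (DD\chi_{g,n})x^n$. So the
coefficient of $x^nt^{2-2g-n}$ in \eqref{eq-Fquad} gives \eqref{eq-quad}.

Finally, \eqref{eq-lin} reduces every stable pair to $(0,3)$, $(1,1)$ or $(g,0)$
with $g\ge2$. For $n=0$ the right side of \eqref{eq-quad} involves only genera
less than $g$, since $D\chi_{0,0}=0$. Thus $\tchi_{g,0}$ is determined by its
constant term and the lower genera.
\end{proof}

\begin{Example}
Equation \eqref{eq-lin} gives
$\tchi_{1,2}=\frac1{24}-\frac7{24}\kappa+\frac12\kappa^2$. Then \eqref{eq-quad}
gives
\[
\tchi_{2,0}=-\tfrac1{240}+\int_0^\kappa
\big(\tchi_{1,2}+\tfrac12\tchi_{1,1}^{\,2}\big)d\kappa
=-\tfrac1{240}+\tfrac{13}{288}\kappa-\tfrac16\kappa^2+\tfrac5{24}\kappa^3,
\]
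so $\chi(\Mbar_{2,0})=\frac{119}{1440}$.
\end{Example}

\section{Explicit Formulas for $\chi(\Mbar_{g,n})$}\label{sec-closed}

In this section the linear recursion is solved for all genera at once.

\subsection{Solution of the linear recursion}

Recall $\cL$ and $u$ from \eqref{eq-L} and \eqref{eq-shift}.

\begin{Proposition}\label{prop-solve}
Let $a\in\mathbb Z$ and $P,\beta\in\mathbb Q[\kappa]$. Suppose that
$f=\sum_kf_k(x)\kappa^k\in\mathbb Q[[x,\kappa]]$ satisfies
\begin{equation}\label{eq-cauchy}
(\cL-a)f=u^a\beta(\kappa),\qquad f(0,\kappa)=P(\kappa).
\end{equation}
Then $f_k$ is the function $S_k$ of \eqref{eq-S}, with
\begin{equation}\label{eq-alpha}
\frac{\alpha(\kappa)}{1-\kappa}=P(q)+\int_0^1\Big(\frac{1+q}{1+\tau q}\Big)^a
\beta\Big(\frac q{1+\tau q}\Big)d\tau,\qquad q=\frac\kappa{1-\kappa}.
\end{equation}
\end{Proposition}

\begin{proof}
The coefficient of $\kappa^k$ in \eqref{eq-cauchy} is the linear differential
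equation
\[
(1+x)f_k'-af_k=xf_{k-1}'+(k-1)f_{k-1}+[\kappa^k]\,u^a\beta .
\]
By induction, $f_k$ is the Taylor series of an analytic function on $x>-1$. Below,
$\kappa$ and $q$ are formal variables, and a shift of the argument of an analytic
function by a multiple of one of them is defined by Taylor's formula.

\emph{Step 1: change of variable.} Put $\sigma=\log u-1$ and write
$f=u^a\phi(\sigma,\kappa)$, where $\phi=\sum_k\phi_k(\sigma)\kappa^k$ has
coefficients analytic on $\mathbb R$. By \eqref{eq-shift}, the equation becomes
\begin{equation}\label{eq-phi}
(1-\kappa)\pd_\sigma\phi-\kappa^2\pd_\kappa\phi-a\kappa\phi=\beta(\kappa).
\end{equation}

\emph{Step 2: the value at $\sigma=0$.} Consider the curve
\[
\kappa=\frac q{1+\tau q},\qquad \sigma=\tau-1+\log\rho,\qquad
\text{where}\quad\rho=\frac{1+q}{1+\tau q},\quad 0\le\tau\le1 .
\]
Its $\tau$-derivatives are $\dot\kappa=-\kappa^2$, $\dot\rho=-\kappa\rho$ and
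$\dot\sigma=1-\kappa$. So \eqref{eq-phi} says that
$\frac d{d\tau}(\rho^a\phi)=\rho^a\beta$ along it. At $\tau=0$ we have $\kappa=q$
and $u=\rho=1+q$, hence $x=0$ and $\rho^a\phi=P(q)$. At $\tau=1$ we have $\rho=1$,
$\sigma=0$ and $q=\kappa/(1-\kappa)$. Integrating over $\tau$ gives
$(1-\kappa)\phi(0,\kappa)=\alpha(\kappa)$.

\emph{Step 3: the product.} Let $J\psi=\int_0^\sigma\psi$, so that
$J^l1=\sigma^l/l!$. Apply $J$ to \eqref{eq-phi} and take the coefficient of
$\kappa^k$:
\[
\phi_k=\big(1+(a+k-1)J\big)\phi_{k-1}+(\alpha_k+\beta_kJ)1,\qquad\phi_{-1}=0 .
\]
Therefore
\begin{equation}\label{eq-product}
\phi_k=\sum_{i=0}^k\Big(\prod_{c=a+i}^{a+k-1}(1+cJ)\Big)(\alpha_i+\beta_iJ)1 .
\end{equation}

\emph{Step 4: back to $x$.} We have
$\pd_u\big(u^c\psi(\sigma)\big)=u^{c-1}(\pd_\sigma+c)\psi$, and $\sigma=s$ at
$u=1+x$. Taylor's formula for $u^a\phi$ about this point gives
\begin{equation}\label{eq-taylor}
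f_k=\sum_{m=0}^k\frac{(1+x)^{a-m}}{m!}
\Big(\prod_{c=a-m+1}^a(\pd_\sigma+c)\Big)\phi_{k-m}\Big|_{\sigma=s}.
\end{equation}
Since $\pd_\sigma J=1$, the operator in parentheses equals
$\pd_\sigma^m\prod_{c=a-m+1}^a(1+cJ)$. Insert \eqref{eq-product}. The two products
together expand as $\sum_re_rJ^r$, where $e_r$ is evaluated on the two lists in
\eqref{eq-S}. Finally, $\pd_\sigma^mJ^{l+m}1$ is $\sigma^l/l!$ for $l\ge0$ and is
zero for $-m\le l<0$. Hence $f_k=S_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-closed}]
Let $a=2-2g$. Since $\cF=\sum_gt^{2-2g}F_g(x/t,\kappa)$, equation \eqref{eq-Flin}
reads
\[
(\cL-a)F_g=\delta_{g,0}\,\tfrac12x^2
+\delta_{g,1}\big(\tfrac\kappa2-\tfrac1{12}\big).
\]
We apply Proposition \ref{prop-solve} and evaluate the right side of
\eqref{eq-alpha}.

For $g\ge2$ take $f=F_g$, $P=\tchi_{g,0}$ and $\beta=0$. The value is
$\tchi_{g,0}(q)$.

For $g=1$ take $f=F_1$, $P=0$ and $\beta=\frac\kappa2-\frac1{12}$. The value is
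$\frac12\log(1+q)-\frac1{12}$.

For $g=0$ note that
$(\cL-2)\big(x+\frac34+\frac\kappa2\big)=\frac12x^2-\frac12u^2$. So take
$f=F_0-\big(x+\frac34+\frac\kappa2\big)$, $P=-\frac34-\frac\kappa2$ and
$\beta=\frac12$. The value is $-\frac34-\frac q2+\frac{1+q}2=-\frac14$.
\end{proof}

\begin{Example}
For $g=k=1$ we have $\alpha_0=\beta_0=-\frac1{12}$, $\alpha_1=\frac7{12}$ and
$\beta_1=\frac12$. Thus
\[
A_{1,1}=\frac12+\frac{5s}{12}-\frac1{12(1+x)}
=\frac12x-\frac7{24}x^2+\frac29x^3-\cdots,
\]
in agreement with the values of $\tchi_{1,1}$ and $\tchi_{1,2}$ above.
\end{Example}

\begin{Remark}
For $a=0$ and $\beta=1$, equation \eqref{eq-phi} is, up to signs, the equation
behind the classical expansion of the Lambert function in Stirling numbers; see
\cite[\S4]{co}. At $\kappa=1$ the variable $u=x+2$ appears in the Lambert function
expression for the genus-zero series; see \cite{c2}.
\end{Remark}

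\subsection{Comparison with the formulas of Wang and Zhou}\label{sec-compare}

Both theorems are now proved, and this subsection only translates notation.
In \cite[\S5]{wz} the series are split by linearity:
\[
A_{1,k}=-\tfrac1{12}C_k+\tfrac12D_k,\qquad
A_{g,k}=\sum_{p=0}^{3g-3}\big([\kappa^p]\tchi_{g,0}\big)A_{g,k}^p\quad(g\ge2).
\]
Here $C_k$, $D_k$ and $A^p_{g,k}$ are the coefficients $f_k$ of the solutions of
\eqref{eq-cauchy} with $(a,P,\beta)=(0,0,1)$, $(0,0,\kappa)$ and
$(2-2g,\kappa^p,0)$ respectively. Proposition \ref{prop-solve} applies to each.

\begin{Corollary}\label{cor-wz}
Let $k\ge1$, $0\le m\le k$ and $I=[a-m+1,a+k-m-1]$. The coefficients $E_{k,m,l}$ are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\text{series}&A_{0,k}-\frac12\delta_{k,1}&C_k&A^0_{g,k}&A^1_{g,k}\\ \hline
E_{k,m,l}&e_{l+m-2}(I)&e_{l+m-1}(I)&a\,e_{l+m-1}(I)&e_{l+m}(I)
\end{array}
\]
and, for $A^p_{g,k}$ with $p\ge2$,
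\[
E_{k,m,l}=\sum_{i=p}^{k-m}\binom{i-2}{p-2}
e_{l+m}\big([a-m+1,a],\,[a+i,a+k-m-1]\big).
\]
\end{Corollary}

\begin{proof}
For $A^p_{g,k}$ we have $\alpha=\kappa^p(1-\kappa)^{1-p}$, which gives the last
formula. In the four other cases $(\alpha,\beta)$ is
$(\frac{\kappa-1}4,\frac12)$, $(1-\kappa,1)$, $(1-\kappa,0)$ and $(\kappa,0)$, so
only $i=0,1$ contribute to \eqref{eq-S}. The list for $i=1$ is $I$, and the list
for $i=0$ is $I$ with an extra entry $a$. Hence
\[
E_{k,m,l}=\big((\alpha_0+\alpha_1)e_{l+m}+(a\alpha_0+\beta_0)e_{l+m-1}
+a\beta_0e_{l+m-2}\big)(I).
\]
This also holds for $m=k$, where the term $i=1$ is absent, because $I$ has $k-1$
entries and so $e_{l+k}(I)=0$.
\end{proof}

The remaining expressions in \cite{wz} are \eqref{eq-taylor} with its operator
expanded as $\sum_he_{m-h}([a-m+1,a])\,\pd_\sigma^h$. For $p\ge3$ one inserts
\eqref{eq-product} directly. For $p=2$ and for $D_k$, the polynomial $\phi_k$ is
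written there in the form given by iterating
\[
\phi_k^{(r)}=\big(1+(a+k-1)J\big)\phi_{k-1}^{(r)}
+(a+k-1)\phi_{k-1}^{(r-1)}(0)+\delta_{r,1}\beta_k ,
\]
which is \eqref{eq-phi} differentiated $r-1$ times. In both cases $\phi_0=0$; let
$k\ge1$. For $p=2$, Step 2 gives $\phi_k(0)=k-1$, and $r=1$ yields
\[
\phi_k=k-1+\sum_{l\ge1}\frac{\sigma^l}{l!}
\sum_{j=a+2}^{a+k-1}j(j-a-1)\,e_{l-1}([j+1,a+k-1]).
\]
For $D_k$, Step 2 gives $\phi_k(0)=1/k$. Then $r=1$ gives $\phi_k'(0)=k$, and
$r=2$ yields
\[
\phi_k=\frac1k+k\sigma+\sum_{l\ge2}\frac{\sigma^l}{l!}
\sum_{j=1}^{k-1}j^2\,e_{l-2}([j+1,k-1]).
\]

\begin{Remark}
Three misprints in \cite[\S5]{wz} should be kept in mind when comparing. The
genus-zero theorem should have $(1+x)^{-m}$ with $-2\le m\le k-2$, as the
proposition following it does. The inner sum in $d_{k,-1}$ should end at
$j=k-l-1$. The formula for $c_{k,-m}$ should have $e_{l+m-1}$ in place of $e_l$,
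with $l\le k-m$ and $m\le k$. For example, Corollary \ref{cor-wz} gives
\[
C_3=s+\frac32s^2+\frac13s^3+\frac{1+s}{1+x}-\frac1{2(1+x)^2}+\frac1{3(1+x)^3},
\]
which vanishes at $x=0$ as required.
\end{Remark}

\section{The KP Hierarchy and Open-Closed Duality}\label{sec-kp}

This section uses only \eqref{eq-bh} and Lemma \ref{lem-wick}. Write
$V=\sum_nV_nx^n/n!$ and $\Vbar=\cF|_{\kappa=1}=\sum_n\Vbar_nx^n/n!$. Summing over
those $g$ for which $(g,n)$ is stable, we have
\[
V_n=\sum_g\chi(\cM_{g,n})t^{2-2g-n},\qquad
\Vbar_n=\sum_g\chi(\Mbar_{g,n})t^{2-2g-n}.
\]
Since $H_{-1}$ is inverse to $H_1$,
\begin{equation}\label{eq-inv}
e^{\Vbar}=H_1e^V,\qquad e^V=H_{-1}e^{\Vbar}.
\end{equation}

\begin{Theorem}[\cite{wz,wz2}]
For every stable $(g,n)$,
\[
\chi(\cM_{g,n})=n!\sum_{\Gamma\in\cG^c_{g,n}}
\frac{(-1)^{|E(\Gamma)|}}{|\Aut\Gamma|}\prod_v\chi(\Mbar_{g_v,\val_v}).
\]
\end{Theorem}

\begin{proof}
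Compare the second equation in \eqref{eq-inv} with Lemma \ref{lem-wick} for
$w_{g,n}=\chi(\Mbar_{g,n})$ and $\kappa=-1$.
\end{proof}

Let $\langle\cdot\rangle$ denote the termwise expectation over independent
standard Gaussian variables $\xi,\eta$. Put $T(\xi)=\sum_{n\ge1}T_n\xi^n$. The
partition function of topological 1D gravity is
$Z^{1D}(T)=\langle e^{T(\xi)}\rangle$.

\begin{Theorem}[\cite{ny,wz}]
The series $Z^{1D}$ is a tau-function of the KP hierarchy. With
$\mathrm i=\sqrt{-1}$, the following hold in $\mathbb C[[x,t^{-1}]]$:
\begin{align*}
\Vbar-V_0+\tfrac12x^2&=\log Z^{1D}(T)
&&\text{at }\ T_n=V_n/n!+\delta_{n,1}\,x,\\
V-\Vbar_0-\tfrac12x^2&=\log Z^{1D}(T)
&&\text{at }\ T_n=\mathrm i^n\,\Vbar_n/n!-\delta_{n,1}\,\mathrm ix .
\end{align*}
\end{Theorem}

\begin{proof}
The first assertion is due to Nishigaki and Yoneya, and we include the standard
check. Put $[z^{-1}]=(z^{-n}/n)_{n\ge1}$. The KP bilinear identity requires the
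coefficient of $z^{-1}$ to vanish in
\[
e^{T(z)-T'(z)}Z^{1D}(T-[z^{-1}])\,Z^{1D}(T'+[z^{-1}])
=\Big\langle e^{T(\xi)+T'(\eta)+T(z)-T'(z)}\,\frac{1-\xi/z}{1-\eta/z}\Big\rangle .
\]
That coefficient is $\langle(\eta-\xi)e^{T(\xi)+T(\eta)}\rangle$, which is zero by
symmetry.

Next, for a polynomial $h$ and a constant $c\ne0$,
\[
H_{c^2}h(x)=e^{-x^2/(2c^2)}\big\langle e^{x\xi/c}\,h(c\xi)\big\rangle ,
\]
because on the generating function $h=e^{\lambda x}$ both sides equal
$e^{\lambda x+c^2\lambda^2/2}$. Apply this to the two equations \eqref{eq-inv},
with $c=1$ and $c=\mathrm i$ respectively.
\end{proof}

\begin{Remark}
The variables of \cite[\S\S6--7]{wz} are given by $t=z$ and $x=yz$. The second
identity is printed there with a different prefactor; the normalization above is
the one for which $Z^{1D}(0)=1$.
\end{Remark}

\section{Concluding Remarks}

The proof differs from that of \cite{wz} in three ways.
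\begin{itemize}
\item[1)] Graphs are counted only once, in Wick's formula. The identity
$H_\kappa\,x=(x+\kappa\pd_x)H_\kappa$ replaces the edge-adding operators. The
quadratic recursion is the heat equation, as in \cite{a1}.
\item[2)] The closed formulas are derived by one computation for all $g$ and $p$,
including the cases whose proofs are omitted in \cite{wz}. They need not be known
in advance, and the integral \eqref{eq-alpha} replaces the combinatorial
identities used there to check initial values.
\item[3)] The duality is the relation $H_{-1}H_1=1$, as in \cite{gk}, so no
transform or M\"obius inversion on the set of graphs is needed.
\end{itemize}
We have not revisited the further reformulations in \cite{wz}, which concern
functional equations, Ramanujan polynomials, the Barnes $G$-function and Virasoro
constraints.

\end{document}
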